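\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,esint,hyperref}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tail}{Tail}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\data}{\mathit{data}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Double-phase equations with Muckenhoupt coefficients]{H\"older regularity for parabolic double-phase equations with Muckenhoupt coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that bounded weak solutions to parabolic double-phase equations are locally H\"older continuous for all $1<p<q<\infty$ if the coefficient is a Muckenhoupt weight of class $A_q$ in space. If the coefficient also depends on time, the class $A_q\cap A_{1+q/n}$ suffices, and no regularity in time is needed. For $p<n$ a counterexample shows that the exponent $1+q/n$ cannot be increased. The proof rests on a phase analysis for averages of the coefficient.
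\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{model}
\partial_t u-\dv\bigl(|\nabla u|^{p-2}\nabla u+a(x,t)|\nabla u|^{q-2}\nabla u\bigr)=0,\qquad 1<p<q<\infty,
\end{equation}
with a coefficient $a\ge0$ that may be discontinuous and unbounded. The results apply to all equations
\begin{equation}\label{eq}
\partial_t u-\dv\mA(x,t,u,\nabla u)=0\quad\text{in }\Omega_T
\end{equation}
with the same growth, as specified in Section~\ref{sec:prelim}. We assume that there are $K\ge1$ and $\sigma\in(1,q)$ with the following property. For almost every $t$, each ball $B\subset\RR^n$ of radius $r\le1$ satisfies $\int_Ba(x,t)\,\d x\le K$ and
\begin{equation}\label{A}
\fint_B a\,\d x\le Kr^{q-p}
\qquad\text{or}\qquad
\fint_B a\,\d x\,\Bigl(\fint_B a^{-\frac1{\sigma-1}}\,\d x\Bigr)^{\sigma-1}\le K .
\end{equation}
The second inequality is Muckenhoupt's condition $A_\sigma$ on the ball $B$.

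In the elliptic theory the usual hypothesis for bounded solutions is $a\in C^\alpha$ with $q\le p+\alpha$, see \cite{CM}. This bound on $q-p$ cannot be improved for general H\"older coefficients \cite{ELM}. Recently Adamadze, Diening, Kopaliani and Ok \cite{ADKO} proved H\"older continuity of solutions under a Muckenhoupt type condition on the integrand, without continuity of $a$. Their result extends the theorem of Fabes, Kenig and Serapioni \cite{FKS} on linear equations with $A_2$ weights. We ask whether there is a parabolic counterpart.

For parabolic equations, Kim, Moring and S\"arki\"o \cite{KMS} proved that bounded solutions are H\"older continuous if $a\in C^{\alpha,\alpha/2}$ and $2\le p<q\le p+\alpha$. See also \cite{BS,SV}. The work on boundedness, boundary behavior and gradient estimates in \cite{CHS,HO,KO,SS1,SS2} likewise compares the values of $a$ at nearby points, at a rate tied to $q-p$. Growth that is discontinuous in time appears in the existence theory of \cite{BGS} and, for $a=a(t)$, in the gradient bound of \cite{Oh}. The Schauder estimates of \cite{An} allow coefficients that are measurable in time, for a fixed Orlicz function. To our knowledge, no continuity result is available for \eqref{model} with a general Muckenhoupt coefficient.

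The case of a single weighted phase shows that the answer is not automatic. Chiarenza and Serapioni \cite{CS1} found that the direct parabolic analogue of \cite{FKS} is false. They proved a Harnack inequality for weights in the smaller class $A_{1+2/n}$ in space, with a further condition in time \cite{CS2}. For the weighted $q$-Laplace equation the corresponding class is $A_{1+q/n}$, see \cite{Su}.

Our main result is the following.

\begin{theorem}\label{thm}
Let $1<p<q<\infty$ and let $u$ be a bounded weak solution to \eqref{eq} under \eqref{structure} and \eqref{A}. Assume that
\begin{itemize}
\item[(i)] $a$ does not depend on $t$, or
\item[(ii)] $\sigma<1+q/n$.
\end{itemize}
Then $u$ has a locally H\"older continuous representative. More precisely, there is $\beta\in(0,1)$, depending only on $n,p,q,\sigma,K,C_0,C_1$ and $\|u\|_\infty$, such that on every compact set $\mathcal K\subset\Omega\times(0,T]$
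$$
|u(x_1,t_1)-u(x_2,t_2)|\le c\bigl(|x_1-x_2|+|t_1-t_2|\bigr)^\beta .
$$
The constant $c$ depends on the same quantities and on the distance from $\mathcal K$ to the parabolic boundary.
\end{theorem}

The vector field $\mA$ is only measurable in $(x,t)$, also in case (i). By \cite{CF}, a weight in $A_s$ with $s>1$ belongs to $A_{s'}$ for some $s'<s$, quantitatively. This gives the next statement.

\begin{corollary}\label{cor}
Let $1<p<q<\infty$, and let the integrals of $a(\cdot,t)$ over unit balls be uniformly bounded. Bounded weak solutions to \eqref{eq} are locally H\"older continuous if $a=a(x)\in A_q$, or if $a(\cdot,t)\in A_{\min\{q,1+q/n\}}$ uniformly in $t$.
\end{corollary}

Condition \eqref{A} also holds, for every $\sigma>1$, if $a$ is bounded and $[a(\cdot,t)]_{C^\alpha}\le\Lambda$ with $q\le p+\alpha$. Indeed, if $\fint_Ba>4\Lambda r^{q-p}$, then $a\ge\frac12\fint_Ba$ on $B$. So in the setting of \cite{KMS} no regularity of $a$ in time is needed. Sums of coefficients satisfying \eqref{A} satisfy it again, with a larger $K$.

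The difference between the cases (i) and (ii) is real.

\begin{theorem}\label{thm:ex}
Let $1<p<q<\infty$, $p<n$ and $\sigma>1+q/n$. There are $t_0<0$, a continuous coefficient $a$ with $a(\cdot,t)\in A_\sigma$ uniformly in $t$, and a weak solution $0\le u\le1$ to \eqref{model} in $B_1\times(t_0,0]$ that has no representative continuous at the origin.
\end{theorem}

Thus, for $p<n$ and $\sigma\le q$, the uniform $A_\sigma$ condition guarantees continuity exactly when $\sigma\le1+q/n$. For such $\sigma$, freezing the coefficient of Theorem~\ref{thm:ex} at any time gives an equation covered by Corollary~\ref{cor}. The discontinuity is therefore a purely parabolic effect.

The method also goes beyond the class $A_{1+q/n}$ for a single phase.

\begin{theorem}\label{thm:weight}
Let $q>1$ and $a=a(x)\in A_q$. Suppose that there are $K\ge1$ and $\eps_0\in(0,1]$ such that $\int_Ba\le K$ and $\fint_Ba\ge K^{-1}r^{q-\eps_0}$ for all balls of radius $r\le1$. If $\mA$ satisfies \eqref{structure} with $H=a(x)s^q$, then bounded weak solutions to \eqref{eq} are locally H\"older continuous.
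\end{theorem}

The starting point of the proof is the phase analysis of \cite{KMS}. There one compares $(k/r)^p$ with $a(x_0,t_0)(k/r)^q$, and the outcome decides whether the equation is treated as a $p$-Laplace or as a $q$-Laplace equation at height $k$ and radius $r$. We make this comparison at each time, with the average $\bar a(t,r)$ of $a$ over the ball in place of a point value. In the $q$-phase the coefficient need not be comparable to a constant, but \eqref{A} makes it a Muckenhoupt weight. Intrinsic time then runs at the rate
$$
D(t,r,k)=k^{-2}\Bigl(\Bigl(\frac kr\Bigr)^p+\bar a(t,r)\Bigl(\frac kr\Bigr)^q\Bigr).
$$

The new difficulty is that a small ball may be slower than a large ball containing it. This happens for $a=\min\{1,(|x|/R)^\alpha\}$ with small $R$ and $q<\alpha<n(q-1)$. Such a region keeps its values during the intrinsic time of the large ball, so one cannot expect the essential oscillation to drop from one intrinsic cylinder to the next. We reduce the oscillation only outside an exceptional set, whose density decays geometrically toward the center. This is possible at radii for which all smaller concentric balls are faster. In case (ii) every radius has this property. In case (i) such radii occur with positive frequency, because the $p$-phase bounds $D$ from below.

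Several tools are adapted from earlier work. The use of a level that decreases in time goes back to the change of variables of DiBenedetto, Gianazza and Vespri \cite{DGV}. We combine it with a differential inequality for sublevel sets in the spirit of Chen and DiBenedetto \cite{CD}, so that singular and degenerate exponents need no separate treatment. The iteration over shrinking concentric balls follows the idea of Kilpel\"ainen and Mal\'y \cite{KM}, and the exceptional sets are recorded like the tails in nonlocal problems. Mollifying only in space is taken from \cite{BGS}.

We work in the natural energy space and assume that solutions are bounded. We do not address local boundedness or Harnack's inequality. Condition \eqref{A} is designed for bounded solutions, and we do not claim that it is equivalent to the condition of \cite{ADKO}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and definition of solution}
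Let $\Omega\subset\RR^n$ be open, $n\ge2$, and $\Omega_T=\Omega\times(0,T]$. The coefficient $a\ge0$ is measurable on $\RR^n\times(0,T]$. For $z=(x,t)$ and $s\ge0$ put
$$
H(z,s)=s^p+a(z)s^q,\qquad h(z,s)=H(z,s)/s,\qquad H_B(t,s)=\fint_BH(x,t,s)\,\d x,
$$
with $h(z,0)=0$. We often omit the arguments $x$ and $t$. The Carath\'eodory field $\mA$ is assumed to satisfy
\begin{equation}\label{structure}
\mA(z,v,\xi)\cdot\xi\ge C_0H(z,|\xi|),\qquad |\mA(z,v,\xi)|\le C_1h(z,|\xi|).
\end{equation}

\begin{definition}
A function $u\in L^\infty(\Omega_T)$ is a bounded weak solution to \eqref{eq} if it has a weak spatial gradient $\nabla u\in L^1_{\rm loc}(\Omega_T)$ with $H(z,|\nabla u|)\in L^1(\Omega_T)$, and \eqref{eq} holds in the sense of distributions.
\end{definition}

An affine change of $u$ only alters $C_0$ and $C_1$, so we assume $0\le u\le1$. The function $1-u$ solves an equation with the same structure. We write $\data$ for $n,p,q,\sigma,K,C_0,C_1$. Constants $c$ depend only on $\data$ unless we say otherwise. We put $r_*=1/(2n)$.

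For $\lambda>0$ the quotient $H(z,\lambda s)/H(z,s)$ lies between $\lambda^p$ and $\lambda^q$. Considering the cases $s'\le\epsilon s$ and $s<s'/\epsilon$ gives
\begin{equation}\label{young}
h(z,s)s'\le\epsilon H(z,s)+\max\{\epsilon^{1-p},\epsilon^{1-q}\}H(z,s')\quad\text{for all }\epsilon>0 .
\end{equation}

\subsection{Auxiliary results}
We use De Giorgi's isoperimetric inequality \cite[Chapter I, Lemma 2.2]{DB} and the local form of the reverse H\"older inequality of \cite{CF}.

\begin{lemma}\label{lem:iso}
If $B$ has radius $\rho$, $v\in W^{1,1}(B)$ and $l_1<l_2$, then
$$
(l_2-l_1)\,|B\cap\{v\le l_1\}|\,|B\cap\{v\ge l_2\}|\le c(n)\rho^{n+1}\int_{B\cap\{l_1<v<l_2\}}|\nabla v|\,\d x .
$$
\end{lemma}

\begin{lemma}\label{lem:CF}
Let $g>0$ be integrable on a cube $Q_0$. Suppose that $|S|/|Q|\le\Lambda(\int_Sg/\int_Qg)^{1/q}$ for all cubes $Q\subset Q_0$ and all measurable $S\subset Q$. Then there are $\delta_0>0$ and $c$, depending on $n,q,\Lambda$, such that $(\fint_{Q_0}g^{1+\delta_0})^{1/(1+\delta_0)}\le c\fint_{Q_0}g$.
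\end{lemma}

\subsection{Phase analysis}
In this subsection $t$ is a fixed time at which \eqref{A} holds.

\begin{lemma}\label{lem:phase}
Let $B$ have radius $r\le1$ and let $0<s\le\Lambda/r$. There is $m\in\{p,q\}$ such that, for all measurable $f\ge0$ and $S\subset B$,
\begin{equation}\label{phase}
\fint_B\chi_Sf\,\d x\le c\,s\Bigl(\frac{|S|}{|B|}\Bigr)^{\theta}\Bigl(\frac{1}{H_B(s)}\fint_BH(x,f)\,\d x\Bigr)^{\frac1m}.
\end{equation}
Here $\theta=\min\{1-1/p,\,1-\sigma/q\}$ and $c=c(\data,\Lambda)$.
\end{lemma}

\begin{proof}
Put $\bar a=\fint_Ba$ and $K'=\max\{1,K\Lambda^{q-p}\}$. In the $p$-phase $\bar as^q\le K's^p$ we have $H_B(s)\le(1+K')s^p$, and \eqref{phase} with $m=p$ follows from H\"older's inequality.

In the $q$-phase $\bar as^q>K's^p$ we have $H_B(s)\le2\bar as^q$ and $\bar a>Kr^{q-p}$. Hence the second inequality in \eqref{A} holds, and
$$
\fint_B\chi_Sf\le\Bigl(\fint_Baf^q\Bigr)^{\frac1q}\Bigl(\fint_Ba^{-\frac1{\sigma-1}}\Bigr)^{\frac{\sigma-1}q}\Bigl(\frac{|S|}{|B|}\Bigr)^{\frac{q-\sigma}q}
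\le\Bigl(\frac K{\bar a}\fint_Baf^q\Bigr)^{\frac1q}\Bigl(\frac{|S|}{|B|}\Bigr)^{\theta}.
$$
This gives \eqref{phase} with $m=q$.
\end{proof}

\begin{lemma}\label{lem:weight}
There is $\gamma=\gamma(\data)\ge4$ such that, if $B$ has radius $r\le r_*$ and $0<s\le1/r$, then for all measurable $S\subset B$ and $f\ge0$
\begin{align}
\frac{|S|}{|B|}&\le c\Bigl(\frac1{H_B(s)}\fint_B\chi_SH(x,s)\,\d x\Bigr)^{\frac1q},\label{Ainfty}\\
\fint_BH(x,sf)\,\d x&\le cH_B(s)\Bigl(1+\fint_Bf^\gamma\,\d x\Bigr).\label{RH}
\end{align}
\end{lemma}

\begin{proof}
Taking $f=s\chi_S$ in \eqref{phase} gives \eqref{Ainfty}. With the same $s$, it gives this inequality on every ball of radius at most $\sqrt n\,r$. Therefore $H(\cdot,s)$ satisfies the hypothesis of Lemma~\ref{lem:CF} on the cube $Q_0$ circumscribed about $B$, and $\int_{Q_0}H(x,s)\le c\int_BH(x,s)$. Now use $H(x,sf)\le H(x,s)(1+f^q)$ and H\"older's inequality, with $\gamma=\max\{4,q(1+1/\delta_0)\}$.
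\end{proof}

\section{Energy bounds}\label{sec:energy}

We need two estimates. The first is a Caccioppoli inequality for a moving level.

\begin{lemma}\label{lem:cacc}
Let $B$ be a ball with $\overline B\subset\Omega$, let $J\subset(0,T]$ be a compact interval, and let $k:J\to(0,1]$ be Lipschitz and nonincreasing. For $\mu\in[0,1]$ and $\ell\in(0,1]$ put
$$
w=\frac{u-\mu}{k(t)},\qquad V=(\ell-w)_+ .
$$
Let $0\le\zeta\le1$ be a Lipschitz function of $x$ that vanishes outside $B$. Then $t\mapsto\int_BV^2\zeta^q\,\d x$ agrees almost everywhere with an absolutely continuous function, and for almost every $t\in J$
\begin{equation}\label{cacc}
\begin{split}
&\frac{\d}{\d t}\int_BV^2\zeta^q\,\d x+\frac{C_0}{k^2}\int_BH(z,k|\nabla V|)\zeta^q\,\d x\\
&\qquad\le\frac c{k^2}\int_BH(z,kV|\nabla\zeta|)\,\d x-\frac{2|k'|}k\int_BVw\zeta^q\,\d x .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $f_\epsilon$ denote the standard mollification of $f$ in $x$ only. Suppose that $f$ is bounded, let $B'$ be a ball of radius $\epsilon$, and put $s=\sup_{B'}|\nabla f_\epsilon|$. Then $s\le c\|f\|_\infty/\epsilon$ and $s\le c\fint_{2B'}|\nabla f|$. Lemma~\ref{lem:phase} with $S=2B'$ gives $H_{2B'}(s)\le c\fint_{2B'}H(x,|\nabla f|)$. Summing over a cover with bounded overlap, we get for almost every $t$ and every set $U$
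\begin{equation}\label{moll}
\int_UH(z,|\nabla f_\epsilon|)\,\d x\le c(\data,\|f\|_\infty)\int_{U+B_{3\epsilon}}H(z,|\nabla f|)\,\d x .
\end{equation}

Write $\mA=\mA(z,u,\nabla u)$ and $\Phi(t,y)=(\ell-(y-\mu)/k(t))_+^2$. Since $\partial_tu_\epsilon=\dv\mA_\epsilon$ is integrable, the chain rule gives, for almost all $t_1<t_2$,
\begin{equation}\label{chain}
\int\Phi(t,u_\epsilon)\zeta^q\,\d x\,\Big|_{t_1}^{t_2}
=\int_{t_1}^{t_2}\!\!\int\bigl((\partial_t\Phi)(t,u_\epsilon)\zeta^q-\mA\cdot G^\epsilon\bigr)\,\d x\,\d t,
\end{equation}
where $G^\epsilon=\nabla[(\partial_y\Phi)(t,u_\epsilon)\zeta^q]_\epsilon$. The function $\partial_y\Phi$ is Lipschitz in $y$. Hence the fields $G^\epsilon$ are equi-integrable and converge weakly in $L^1$ to $G=\nabla[(\partial_y\Phi)(t,u)\zeta^q]$. Two applications of \eqref{moll} show that $H(z,|G^\epsilon|)$ is bounded in $L^1$.

On the set $\{|\mA|\le N\}$ we may pass to the limit in $\iint\mA\cdot G^\epsilon$. By \eqref{young}, for every $\Lambda\ge1$ the rest of this integral is at most
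$$
c\Lambda\iint_{\{|\mA|>N\}}H(z,|\nabla u|)\,\d z+c\Lambda^{1-p}\sup_\epsilon\iint H(z,|G^\epsilon|)\,\d z,
$$
and the same holds for $G$. Choosing $\Lambda$ and then $N$ large, we see that \eqref{chain} holds with $u$ and $G$ in place of $u_\epsilon$ and $G^\epsilon$. This proves the absolute continuity and the identity
$$
\frac{\d}{\d t}\int V^2\zeta^q=-\frac{2|k'|}k\int Vw\zeta^q-\frac2{k^2}\int_{\{V>0\}}\mA\cdot\nabla u\,\zeta^q+\frac{2q}k\int V\zeta^{q-1}\mA\cdot\nabla\zeta .
$$
On $\{V>0\}$ we have $|\nabla u|=k|\nabla V|$ almost everywhere. We obtain \eqref{cacc} from \eqref{structure} and from \eqref{young}, applied with $s'=kV|\nabla\zeta|$ and with $\epsilon$ a small multiple of $\zeta$.
\end{proof}

The second estimate is an inequality of Faber--Krahn type. Its proof uses Maz'ya's truncation method.

\begin{lemma}\label{lem:FK}
Let $B$ have radius $\rho\le r_*$. Let $f\in W^{1,1}_0(B)$ satisfy $0\le f\le2$ and $|\{f>0\}|\le X|B|$, where $0<X\le1$. Then, at every time at which \eqref{A} holds,
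$$
\int_BH(x,f/\rho)\,\d x\le cX^{\frac pn}\int_BH(x,|\nabla f|)\,\d x .
$$
\end{lemma}

\begin{proof}
Extend $f$ by zero. For $0<\lambda\le1$ put $g=\min\{(f-\lambda)_+,\lambda\}$, and let $R=(2X)^{1/n}\rho$. The average of $g$ over any ball of radius $R$ is at most $\lambda/2$. At almost every point $x\in\{f\ge2\lambda\}$, Poincar\'e's inequality on the balls $B_{2^{-i}R}(x)$ gives
$$
\frac\lambda2\le g(x)-\fint_{B_R(x)}g\le cR\sup_{R'\le R}\fint_{B_{R'}(x)}|\nabla g| .
$$
So there is a ball $B'$ with center $x$ and radius at most $2\rho$ such that $\fint_{B'}|\nabla g|\ge c^{-1}X^{-1/n}\lambda/\rho$. Lemma~\ref{lem:phase} with $S=B'$ and $s=\lambda/\rho$ yields
$$
\int_{B'}H(x,\lambda/\rho)\le cX^{\frac pn}\int_{B'}H(x,|\nabla g|).
$$
By the Besicovitch covering theorem,
$$
\int_{\{f\ge2\lambda\}}H(x,\lambda/\rho)\le cX^{\frac pn}\int_{\{\lambda<f<2\lambda\}}H(x,|\nabla f|).
$$
Summing over $\lambda=2^{-i}$, $i\ge0$, finishes the proof.
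\end{proof}

\section{Reduction of oscillation}\label{sec:osc}

We fix a point of $\Omega_T$ and translate it to the origin. The balls $B_\rho$ are centered at $x=0$, and $\bar a(t,\rho)=\fint_{B_\rho}a(x,t)\,\d x$. For $0<k\le1$ let
$$
D(t,\rho,k)=k^{-2}H_{B_\rho}(t,k/\rho)=k^{p-2}\rho^{-p}+\bar a(t,\rho)k^{q-2}\rho^{-q}.
$$
For $0<\lambda\le1$ we have
\begin{equation}\label{Dk}
\lambda^qD(t,\rho,k)\le D(t,\rho,\lambda k)\le\lambda^{-q}D(t,\rho,k).
\end{equation}
We denote by $J(\rho,k,L)$ the interval $(t',0)$ determined by $\int_{t'}^0D(t,\rho,k)\,\d t=L$.

Put $\eps=c_*=1$ in case (i). In case (ii) put $\eps=\min\{1,q-n(\sigma-1)\}>0$ and $c_*=1/(1+K)$. We call a radius $r$ \emph{$\omega$-admissible} if
\begin{equation}\label{adm}
D(t,2^{-j}r,k)\ge c_*2^{\eps j}D(t,r,k)\quad\text{for all }j\ge0,\ 0<k\le\omega\text{ and a.e. }t .
\end{equation}

\begin{lemma}\label{lem:adm}
Let $R,\omega\in(0,1]$. In case \textup{(ii)} the radius $R$ is $\omega$-admissible. In case \textup{(i)} the function $\rho\mapsto\rho D(\rho,\omega)$ attains its minimum over $\{2^{-j}R:j\ge0\}$, and every minimizer is $\omega$-admissible.
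\end{lemma}

\begin{proof}
Consider case (ii), fix $t$, and let $\rho\le R$. If $\bar a(t,R)\le KR^{q-p}$, then $D(t,R,k)\le(1+K)k^{p-2}R^{-p}$. Since $D(t,\rho,k)\ge k^{p-2}\rho^{-p}$, this gives \eqref{adm}. Otherwise the second inequality in \eqref{A} holds on $B_R$. H\"older's inequality then gives $\bar a(t,\rho)\ge K^{-1}(\rho/R)^{n(\sigma-1)}\bar a(t,R)$, so each of the two terms of $D$ satisfies \eqref{adm}.

In case (i) the minimum exists because $\rho D(\rho,\omega)\ge\omega^{p-2}\rho^{1-p}\to\infty$ as $\rho\to0$. A minimizer satisfies \eqref{adm} for $k=\omega$. For $k=\lambda\omega$ with $\lambda\le1$ write
$$
D(\rho,\lambda\omega)=\lambda^{q-2}D(\rho,\omega)+(\lambda^{p-2}-\lambda^{q-2})\omega^{p-2}\rho^{-p}.
$$
Both terms are nonnegative and satisfy \eqref{adm}.
\end{proof}

For an interval $I$ of length $\omega$ we measure the exceptional set by
$$
\Tail(t,\rho,I)=\fint_{B_\rho}\chi_{\{u\notin I\}}\Bigl(1+\frac{\dist(u,I)}\omega\Bigr)^\gamma\d x .
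$$
We also put $d=\eps/(8q)$. The main step is the following.

\begin{proposition}\label{prop}
There are $\delta\in(0,\frac12)$, $\kappa\in(0,1)$ and $L\ge1$, depending only on $\data$, with the following property. Let $I=[\mu,\mu+\omega]\subset[0,1]$, let $r\le r_*$ be $\omega$-admissible, and let the closure of $B_r\times J(r,\omega,L)$ lie in $\Omega_T$. If
\begin{equation}\label{hyp}
\Tail(t,2^{-j}r,I)\le\kappa2^{-dj}\quad\text{for all }j\ge0\text{ and a.e. }t\in J(r,\omega,L),
\end{equation}
then there is a closed interval $I'\subset I$ of length $(1-\delta)\omega$ such that
$$
\Tail(t,2^{-j}r,I')\le2^{\gamma+1}2^{-dj}\quad\text{for all }j\ge0\text{ and a.e. }t\in J(r,\omega,1/L).
$$
\end{proposition}

The proof occupies the next two subsections. Let $M\ge1$ and $\Theta\ge2$ be parameters to be chosen, and set
$$
k_*=\tfrac12\omega e^{-M\Theta},\qquad L=\Theta(\omega/k_*)^q,\qquad\kappa_1=(\omega/k_*)^\gamma\kappa .
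$$
We solve the ordinary differential equation
$$
k'(t)=-MD(t,r,k(t))\,k(t),\qquad k(0)=k_*,
$$
backward in time until $k$ reaches $\omega/2$, say at $t=t_0$. The right side is bounded and measurable in $t$ and locally Lipschitz in $k$, so the solution exists and is Lipschitz. Put
$$
D_0(t)=D(t,r,k(t)),\qquad\tau(t)=\int_{t_0}^tD_0(t')\,\d t' .
$$
Then $k=\frac12\omega e^{-M\tau}$ and $\tau(0)=\Theta$. By \eqref{Dk} and the choice of $L$,
\begin{equation}\label{windows}
J(r,\omega,1/L)\subset\{\tau\ge\Theta-1\}\quad\text{and}\quad(t_0,0)\subset J(r,\omega,L).
\end{equation}
Let $w=(u-\mu)/k$ and
$$
Z(t,\rho)=\fint_{B_\rho}\chi_{\{w<0\}}(1-w)^\gamma\,\d x .
$$
Assumption \eqref{hyp} implies
\begin{equation}\label{Z}
Z(t,2^{-j}r)\le\kappa_12^{-dj}\quad\text{for all }j\ge0\text{ and a.e. }t\in(t_0,0).
\end{equation}
The same holds if $u$ and $I$ are replaced by $1-u$ and $1-I$.

\subsection{Shrinking the sublevel set}
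The decrease of $k$ carries intermediate values of $w$ above $1$. If there are few intermediate values, the gradient is large and diffusion takes over. In both cases the sublevel set shrinks.

\begin{lemma}\label{lem:shrink}
For every $\nu\in(0,2^{-n-4}]$ there is $M=M(\data,\nu)$ such that the following holds whenever $\Theta\ge2$ and $\kappa_1\le\min\{\nu/4,1/(2M)\}$. After replacing $u$ and $I$ by $1-u$ and $1-I$ if necessary,
$$
|B_{r/2}\cap\{w(\cdot,t)<\tfrac12\}|\le2^{n+2}\nu|B_{r/2}|\quad\text{for a.e. }t\text{ with }\tau(t)\ge1 .
$$
\end{lemma}

\begin{proof}
Let $\zeta=\min\{1,2(1-|x|/r)_+\}$, $V=(1-w)_+$ and $v=\min\{w_+,1\}$. Define $F_0=\fint_{B_r}\zeta^q\in[2^{-n},1]$ and
$$
F=\fint_{B_r}V^2\zeta^q,\qquad G=\fint_{B_r}v(1-v)\zeta^q,\qquad E=\frac1{H_{B_r}(k/r)}\fint_{B_r}H(z,k|\nabla V|)\zeta^q .
$$
We use the absolutely continuous representative of $F$. Since $k\le\omega/2$, the functions $V$ belonging to $u$ and to $1-u$ are never positive at the same point. The sum of the two functions $F$ is therefore at most $F_0+2\kappa_1$. After the replacement, if necessary, we have $F(t_0)\le\frac34F_0$.

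By \eqref{Z} we have $\fint_{B_r}V^\gamma\le2$. Moreover, $Vw=v(1-v)$ where $w\ge0$, and $-Vw\le(1-w)^\gamma$ where $w<0$. Hence \eqref{cacc} and \eqref{RH} give
\begin{equation}\label{ODE}
F'\le D_0\,(c_1-C_0E-2MG+2M\kappa_1)\le D_0\,(c_1+1-C_0E-2MG),
\end{equation}
where $c_1=c_1(\data)$.

We claim that there is $\epsilon=\epsilon(\data,\nu)\in(0,\nu/16]$ such that, for almost every $t$,
\begin{equation}\label{claim}
\nu\le F\le\tfrac78F_0\ \text{ and }\ G\le\epsilon\qquad\text{imply}\qquad C_0E\ge c_1+2 .
\end{equation}
Assume the left side. We have $F-\kappa_1\le\fint(1-v)^2\zeta^q\le F$. Also $(1-v)^2\le4v(1-v)$ if $v>\frac14$, and $1-(1-v)^2\le8v(1-v)$ if $v<\frac34$. Therefore
$$
\fint_{B_r}\chi_{\{v\le1/4\}}\zeta^q\ge\nu-\kappa_1-4\epsilon\ge\frac\nu2,\qquad
\fint_{B_r}\chi_{\{v\ge3/4\}}\zeta^q\ge\frac{F_0}8-8\epsilon\ge\frac\nu2 .
$$
Let $\eta=\nu/(4n)$ and $B'=B_{(1-\eta)r}$. Then $\zeta\ge\eta$ on $B'$, and both sets above meet $B'$ in measure at least $\nu|B_r|/4$. The set $S=B'\cap\{\frac14<v<\frac34\}$ satisfies $|S|\le6\epsilon\eta^{-q}|B_r|$. We apply Lemma~\ref{lem:iso} on $B'$, and then Lemma~\ref{lem:phase} on $B_r$ with $s=k/r$ and $f=k|\nabla v|\chi_{B'}$. This gives
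$$
\nu^2\le cr\fint_{B_r}\chi_S|\nabla v|\le c(\epsilon\eta^{-q})^\theta(\eta^{-q}E)^{1/m}
$$
with $m\in\{p,q\}$. So \eqref{claim} holds if $\epsilon$ is small enough.

Choose $M=(c_1+2)/(2\epsilon)$. By \eqref{ODE} and \eqref{claim}, we have $F'\le-D_0$ almost everywhere on the set $\{\nu\le F\le\frac78F_0\}$. Since $F(t_0)\le\frac34F_0<1$, the function $F$ is at most $\nu$ by the time $\tau=1$, and it stays at most $\nu$ afterwards. The lemma follows because $V^2\zeta^q\ge\frac14$ on $B_{r/2}\cap\{w<\frac12\}$.
\end{proof}

\subsection{Passing to smaller balls}
The usual De Giorgi lemma is not available, because Lebesgue measure and the measure $H(x,s)\,\d x$ are comparable only up to powers. The next lemma recovers a superlinear estimate at the price of a long waiting time. Let $\vartheta=\min\{1,p/n\}$.

\begin{lemma}\label{lem:improve}
Let $\rho\le r$, $X\in(0,1)$ and $0<2\eta<\ell\le1$. Let $J\subset(t_0,0)$ be an interval with
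$$
\int_JD(t,\rho,k(t))\,\d t=X^{-4q}.
$$
Split $J$ into an earlier part $J^-$ and a later part $J^+$, each carrying half of this integral. Suppose that
$$
|B_\rho\cap\{w<\ell\}|\le X|B_\rho|\quad\text{and}\quad Z(t,\rho)\le X\quad\text{for a.e. }t\in J,
$$
and that $\int_JMD_0(t)Z(t,\rho)\,\d t\le X^2$. Then, for almost every $t\in J^+$,
$$
|B_{\rho/2}\cap\{w<\ell-2\eta\}|\le c_2\eta^{-3}X^{1+\vartheta}|B_{\rho/2}|,\qquad c_2=c_2(\data).
$$
\end{lemma}

\begin{proof}
Let $V=(\ell-w)_+$. Then $\fint_{B_\rho}V^2\le2X$ and $\fint_{B_\rho}V^\gamma\le2X$ for almost every $t\in J$. For $R\le\rho$ put
$$
W(R)=\int_J\frac1{k^2}\fint_{B_\rho}\chi_{B_R}H(z,kV/\rho)\,\d x\,\d t .
$$
By \eqref{RH} we have $W(\rho)\le cX^{-4q}$. For every level in $(0,\ell]$, the last term in \eqref{cacc}, divided by $|B_\rho|$ and integrated over a subinterval of $J$, is at most $2X^2$.

Fix an integer $N\ge(4q+2)/\vartheta$ depending only on $\data$. Let $\frac34\rho\le R'<R\le\rho$ with $R-R'=\rho/(4N)$, and let $R''=(R+R')/2$. Integrating \eqref{cacc} over $J$, with a cutoff function between $B_{R''}$ and $B_R$, gives
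$$
\int_J\frac1{k^2}\fint_{B_\rho}\chi_{B_{R''}}H(z,k|\nabla V|)\,\d x\,\d t\le c\,(W(R)+X).
$$
At almost every time we apply Lemma~\ref{lem:FK} to $f=kV\zeta\le2$, where $\zeta$ is a cutoff function between $B_{R'}$ and $B_{R''}$. We obtain $W(R')\le cX^\vartheta(W(R)+X)$. After $N$ such steps,
\begin{equation}\label{W}
W(\tfrac34\rho)\le c\bigl(X^{N\vartheta-4q}+X^{1+\vartheta}\bigr)\le cX^{1+\vartheta}.
\end{equation}

By \eqref{W} and the definition of $J^-$, there is a set of times $t_1\in J^-$ of positive measure at which
$$
\fint_{B_\rho}\chi_{B_{3\rho/4}}H(z,kV/\rho)\,\d x\le cX^{4q}H_{B_\rho}(k/\rho).
$$
On $S=B_{3\rho/4}\cap\{V(\cdot,t_1)>\eta\}$ we have $H(z,kV/\rho)\ge\eta^qH(z,k/\rho)$. So \eqref{Ainfty} gives $|S|\le c\eta^{-1}X^4|B_\rho|$. Since $\gamma\ge4$, at the time $t_1$ we get
$$
\fint_{B_\rho}\chi_{B_{3\rho/4}}(V-\eta)_+^2\le\Bigl(\frac{|S|}{|B_\rho|}\Bigr)^{\frac12}\Bigl(\fint_{B_\rho}V^4\Bigr)^{\frac12}\le c\eta^{-1}X^2 .
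$$
Now we integrate \eqref{cacc} from such a time $t_1$, with the level $\ell-\eta$ and a cutoff function between $B_{\rho/2}$ and $B_{3\rho/4}$. For almost every $t\in J^+$ this gives
$$
\fint_{B_{\rho/2}}(V-\eta)_+^2\le c\bigl(\eta^{-1}X^2+W(\tfrac34\rho)+X^2\bigr)\le c\eta^{-1}X^{1+\vartheta}.
$$
Chebyshev's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
For $j\ge1$ let
$$
\rho_j=2^{-j}r,\qquad\ell_j=\frac14+\frac1{4j},\qquad\eta_j=\frac{\ell_j-\ell_{j+1}}2=\frac1{8j(j+1)},\qquad X_j=X_*2^{-dj}.
$$
We fix the constants in the following order, so that each depends only on $\data$.
\begin{enumerate}
\item Choose $X_*\in(0,1)$ with $c_2\eta_j^{-3}X_j^\vartheta\le2^{-d}$ for all $j\ge1$.
\item Put $\nu=2^{-n-4}X_1$ and take $M$ from Lemma~\ref{lem:shrink}.
\item Put $\Theta=2+c_*^{-1}X_*^{-4q}\sum_{j\ge1}2^{-\eps j/2}$. This determines $k_*/\omega$ and $L$.
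\item Choose $\kappa$ so small that $\kappa_1\le\nu/4$ and $M\kappa_1\le\frac12c_*X_*^{4q+2}$.
\end{enumerate}
We make the replacement of Lemma~\ref{lem:shrink}, if it is needed.

Suppose that an interval $J\subset(t_0,0)$ satisfies $\int_JD(t,\rho_j,k(t))\,\d t\le X_j^{-4q}$. Since $4qd=\eps/2$, admissibility gives
\begin{equation}\label{short}
\int_JD_0\,\d t\le c_*^{-1}2^{-\eps j}X_j^{-4q}=c_*^{-1}X_*^{-4q}2^{-\eps j/2}.
\end{equation}
Define $t_1$ by $\tau(t_1)=1$, and define $t_{j+1}$ by $\int_{t_j}^{t_{j+1}}D(t,\rho_j,k(t))\,\d t=X_j^{-4q}$. By \eqref{short} and the choice of $\Theta$, all these times exist and $\tau(t_j)\le\Theta-1$. We claim that
\begin{equation}\label{ind}
|B_{\rho_j}\cap\{w<\ell_j\}|\le X_j|B_{\rho_j}|\quad\text{for a.e. }t\in(t_j,0).
\end{equation}

For $j=1$ this is Lemma~\ref{lem:shrink}. Assume \eqref{ind} for some $j$, and let $J\subset(t_j,0)$ be an interval with $\int_JD(t,\rho_j,k(t))\,\d t=X_j^{-4q}$. By \eqref{Z} we have $Z(t,\rho_j)\le X_j$. By \eqref{Z} and \eqref{short},
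$$
\int_JMD_0(t)Z(t,\rho_j)\,\d t\le M\kappa_1c_*^{-1}X_*^{-4q}2^{-\eps j/2}\le X_*^22^{-2dj}=X_j^2 .
$$
Lemma~\ref{lem:improve} and the choice of $X_*$ give the inequality in \eqref{ind} with index $j+1$ for almost every $t\in J^+$. Countably many such intervals $J^+$ cover $(t_{j+1},0)$. This proves \eqref{ind} for all $j$.

Put $\delta=k_*/(4\omega)$ and $I'=[\mu+\delta\omega,\mu+\omega]$. Since $k\ge k_*$, the set $\{u<\mu+\delta\omega\}$ is contained in $\{w<\ell_j\}$ for every $j$. From the definition of the tail,
$$
\Tail(t,\rho,I')\le2^\gamma\Bigl(\Tail(t,\rho,I)+\frac{|B_\rho\cap\{u<\mu+\delta\omega\}|}{|B_\rho|}\Bigr).
$$
For $j\ge1$ the assertion follows from \eqref{hyp}, \eqref{windows} and \eqref{ind}. For $j=0$ we bound the last quotient by $1$.
\end{proof}

\subsection{Recursive argument}

\begin{corollary}\label{cor:rec}
Let $R\le r_*$ be such that $\overline{B_R}\times[-LR^p,0]\subset\Omega_T$. There are $\beta=\beta(\data)\in(0,1)$ and constants $c,\rho_0>0$, depending on $\data$ and $R$, such that
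$$
\inf_{b\in\RR}\ \fint_{-\rho}^0\fint_{B_\rho}|u-b|\,\d x\,\d t\le c\rho^\beta\quad\text{for }0<\rho\le\rho_0 .
$$
\end{corollary}

\begin{proof}
Choose an integer $j_0=j_0(\data)$ with
$$
2^{\gamma+1}2^{-dj_0}\le\kappa\quad\text{and}\quad c_*2^{\eps j_0-q}\ge L^2 .
$$
Let $\omega_i=(1-\delta)^i$. Let $r_0$ be an $\omega_0$-admissible radius given by Lemma~\ref{lem:adm} with starting radius $R$. Recursively, let $r_{i+1}$ be an $\omega_{i+1}$-admissible radius given by the same lemma with starting radius $2^{-j_0}r_i$. Put $J_i=J(r_i,\omega_i,L)$. Then $|J_0|\le LR^p$. By \eqref{adm} and \eqref{Dk},
$$
D(t,r_{i+1},\omega_{i+1})\ge c_*2^{\eps j_0}D(t,r_i,\omega_{i+1})\ge L^2D(t,r_i,\omega_i),
$$
so that $J_{i+1}\subset J(r_i,\omega_i,1/L)$.

The interval $I_0=[0,1]$ has zero tail. Since $r_{i+1}=2^{-j}r_i$ for some $j\ge j_0$, Proposition~\ref{prop} and the choice of $j_0$ produce, by induction, intervals $I_i$ of length $\omega_i$ with
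$$
\Tail(t,2^{-j}r_i,I_i)\le\kappa2^{-dj}\quad\text{for all }j\ge0\text{ and a.e. }t\in J_i .
$$
In particular, if $b_i\in I_i$, then
\begin{equation}\label{mean}
\fint_{B_\rho}|u(x,t)-b_i|\,\d x\le c\omega_i\quad\text{for all }\rho\le r_i\text{ and a.e. }t\in J_i .
\end{equation}

It remains to show that $r_i$ and $|J_i|$ decay at most geometrically. In case (ii) we have $r_i=2^{-j_0i}R$. In case (i) put $Y_i=r_iD(r_i,\omega_i)$. By minimality, by \eqref{Dk}, and by the trivial bound $\bar a(2^{-j_0}r_i)\le2^{nj_0}\bar a(r_i)$,
$$
Y_{i+1}\le2^{-j_0}r_i\,D(2^{-j_0}r_i,\omega_{i+1})\le cY_i .
$$
Also $Y_0\le RD(R,1)\le c(\data,R)$. On the other hand, the $p$-term of $D$ gives
\begin{equation}\label{lower}
Y_i\ge\omega_i^{p-2}r_i^{1-p}\ge2^{-qi}r_i^{1-p}.
\end{equation}
Hence $r_i$ decays at most geometrically. In both cases $\int_Ba\le K$ gives $D(t,r_i,\omega_i)\le c\omega_i^{-2}r_i^{-n-q}$, and so $|J_i|\ge c^{-1}\omega_i^2r_i^{n+q}$.

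Thus there are $\lambda=\lambda(\data)\in(0,\frac12)$ and $\rho_0=\rho_0(\data,R)>0$ with $\min\{r_i,|J_i|\}\ge\rho_0\lambda^i$ for all $i$. Given $\rho\le\rho_0$, apply \eqref{mean} with the largest $i$ such that $\rho\le\rho_0\lambda^i$. The claim follows with $\beta=\log(1-\delta)/\log\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Corollary~\ref{cor:rec} applies, with one radius $R$, at every point of a neighborhood of $\mathcal K$ in $\Omega\times(0,T]$. A small Euclidean ball centered in that neighborhood, intersected with $\{t\le T\}$, lies in a cylinder $B_\rho(x_1)\times(t_1-\rho,t_1]$ of comparable size with $t_1\le T$. The theorem now follows from Campanato's characterization of H\"older continuous functions by the decay of their mean oscillation \cite{Ca}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weight}]
We have $a\in A_\sigma$ for some $\sigma<q$. Let $H=a(x)s^q$ and read $p=q$ in all exponents. The argument for the $q$-phase proves Lemma~\ref{lem:phase} for all $s>0$. Lemma~\ref{lem:weight}, Section~\ref{sec:energy} and Proposition~\ref{prop} then hold with the same proofs.

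The term $s^p$ was used elsewhere only in Lemma~\ref{lem:adm}, in the bound for $|J_0|$ and in \eqref{lower}. Now
$$
D(\rho,k)=\bar a(\rho)k^{q-2}\rho^{-q}\ge K^{-1}k^{q-2}\rho^{-\eps_0}.
$$
Take $c_*=1$ and $\eps=\eps_0/2$, and choose the radii by minimizing $\rho^\eps D(\rho,\omega)$. The minimum exists, and minimizers are admissible because \eqref{adm} no longer depends on $k$. We have $|J_0|\le KLR^{\eps_0}$. With $Y_i=r_i^\eps D(r_i,\omega_i)$, inequality \eqref{lower} becomes $Y_i\ge K^{-1}2^{-qi}r_i^{-\eps}$. The rest of the proof is unchanged.
\end{proof}

\section{A counterexample}

The example has a slow core that shrinks to a point before it can cool, while its surroundings cool quickly. The geometry resembles that of Petrovski\u\i's irregular boundary points for the heat equation.

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
The assumptions allow us to choose
$$
\max\{0,q-n\}<\alpha_1<q-p,\qquad q<\alpha_2<n(\sigma-1),\qquad\frac1{q-\alpha_1}<\theta_2<\frac1p .
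$$
Put $\theta_1=(1+\eta)/(q-\alpha_1)$, where $\eta>0$ is so small that $\eta<(\theta_2-\theta_1)(\alpha_2-q)$. For $-1<t<0$ let $R=|t|^{\theta_1}$ and $r=|t|^{\theta_2}<R$. Define
$$
a(x,t)=\min\{|x|^{\alpha_1},R^{\alpha_1-\alpha_2}|x|^{\alpha_2}\},\qquad a(x,0)=|x|^{\alpha_1}.
$$
This function is continuous. Both powers belong to $A_\sigma$, and the $A_\sigma$ constant of a minimum of two weights is bounded in terms of their constants. So $a(\cdot,t)\in A_\sigma$ uniformly in $t$. We write \eqref{model} as $\partial_tu=\mathcal Lu$.

Let $\phi:[0,\infty)\to[0,1]$ be a nonincreasing $C^1$ function with $\phi=1$ on $[0,\frac12]$ and $\phi=0$ on $[1,\infty)$, such that $|\phi'|^{p-1}$ is Lipschitz. Let $t_0<0$ be close to zero. Let $u$ solve \eqref{model} in $B_1\times(t_0,0)$ with zero lateral values and initial datum $\phi(|x|/r(t_0))$.

On each interval $(t_0,t_1)$ with $t_1<0$, the coefficient is comparable in $B_1$ to the fixed weight $|x|^{\alpha_2}$. Existence and uniqueness therefore follow from the standard theory of monotone operators \cite[Chapter 2]{Li}. Testing with the positive part of a difference gives the comparison principle with Lipschitz sub- and supersolutions. In particular $0\le u\le1$. The energy identity gives $H(z,|\nabla u|)\in L^1(B_1\times(t_0,0))$.

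\emph{Lower bound.} Let $\psi_1=\phi(|x|/r(t))$. Then $\partial_t\psi_1\le0$. The gradient of $\psi_1$ is supported in $\{r/2\le|x|\le r\}$, where $a=R^{\alpha_1-\alpha_2}|x|^{\alpha_2}$. Hence
$$
|\mathcal L\psi_1|\le c\bigl(r^{-p}+R^{\alpha_1-\alpha_2}r^{\alpha_2-q}\bigr)
=c\bigl(|t|^{-p\theta_2}+|t|^{-1-\eta+(\theta_2-\theta_1)(\alpha_2-q)}\bigr)=:g_1(t).
$$
The function $g_1$ is integrable near $t=0$, and $\psi_1-\int_{t_0}^tg_1$ is a subsolution. If $|t_0|$ is small, comparison gives
\begin{equation}\label{ex1}
u\ge\tfrac34\quad\text{a.e. in }\{|x|\le r(t)/2\}.
\end{equation}

\emph{Upper bound.} Choose $\epsilon>0$ with $\epsilon(p-1)<n-p$ and $\epsilon(q-1)<n+\alpha_1-q$. Let $y=|x|/R$ and $\psi_2=\min\{1,y^{-\epsilon}\}$. The function $\psi_2$ is constant in $\{y<1\}$, and its corner at $y=1$ contributes a nonnegative measure to $-\mathcal L\psi_2$. In $\{y>1\}$ we have $a=|x|^{\alpha_1}$, and $\psi_2$ is $p$-superharmonic. A radial computation of the $q$-term gives there
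$$
-\mathcal L\psi_2\ge c_3|x|^{\alpha_1-q}\psi_2^{q-1}\ge c_3|t|^{-1-\eta}y^{-q(1+\epsilon)},\qquad
\partial_t\psi_2=-\epsilon\theta_1\frac{\psi_2}{|t|},
$$
with a constant $c_3>0$.

If $y^{q(1+\epsilon)}\le|t|^{-\eta/2}$, then $\partial_t\psi_2-\mathcal L\psi_2\ge0$, provided that $|t_0|$ is small. Otherwise $\psi_2\le|t|^{\eta'}$ with $\eta'=\epsilon\eta/(2q(1+\epsilon))$. Therefore $\psi_2+\int_{t_0}^tg_2$ is a supersolution, where $g_2(t)=\epsilon\theta_1|t|^{\eta'-1}$ is integrable. It lies above $u$ on the parabolic boundary. If $|t_0|$ is small, comparison gives $u\le\psi_2+\frac14$, and so
\begin{equation}\label{ex2}
u\le\tfrac12\quad\text{a.e. in }\{|x|\ge4^{1/\epsilon}R(t)\}.
\end{equation}

The sets in \eqref{ex1} and \eqref{ex2} meet every neighborhood of the origin in positive measure. Hence no representative of $u$ is continuous there.
\end{proof}

\end{document}
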